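# Exact limits on the condensate fraction of liquid ⁴He from responses at two temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of condensate fractions allowed by two responses of ⁴He, measured below and above $T_c$, when a single inequality replaces the usual model of the momentum distribution. The lower limit requires neither a computed density matrix nor a computed final-state function. We also find the best attainable accuracy, with sharp constants, and an upper limit from diffraction data which holds for any interaction.

## I. Introduction

The condensate fraction $n_0$ of liquid ⁴He is what remains of the normalized one-body density matrix at large separation,

$$F(s;T)=\frac{\rho_1(0,s;T)}{\rho(T)}=\int\frac{d^3p}{(2\pi)^3}\,n(p;T)\,j_0(ps),\qquad n_0=\lim_{s\to\infty}F(s;T).\tag{1}$$

Here $j_0(x)=\sin x/x$ and $\hbar=k_B=1$. The subscripts $<$ and $>$ refer to temperatures below and above $T_c$.

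Neutron scattering probes $F$ only in a window $0\le s\le L$ of a few Å, so any value of $n_0$ drawn from it involves an extrapolation. Three groups have reported the ground-state values $0.0725\pm0.0075$, $0.10\pm0.0125$ and $0.15\pm0.04$ (see Ref. [1]). We recall in turn:

i) what simulations give;

ii) how the response is related to $F$;

iii) what existing extractions assume.

*Computations:* A recent simulation of 2048 atoms gives $n_0=0.071(1)$ at 0.25 K and $0.062(1)$ at 1.65 K [2]. These values are read from a plateau of $F$ beyond about 5 Å.

*Theory:* At large momentum transfer $q$, the Fourier transform of the response in the scaling variable factorizes,

$$\tilde\phi(q,s;T)=F(s;T)\,\tilde R(q,s;T)\,\tilde E(q,s),\qquad |\tilde R|\le1 .\tag{2}$$

$\tilde R$ describes final-state interactions (FSI) and $\tilde E$ the resolution. In the eikonal theory [3], $\tilde R$ is the average of a phase factor, which is replaced by zero if a hard core blocks the recoil. The weight is an off-diagonal element of the $N$-body density matrix. For bosons in equilibrium this weight is non-negative, which gives the inequality in (2).

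Below $T_c$ one writes

$$n_<(p)=n_0\left[(2\pi)^3\delta(\mathbf p)+f(p)\right]+n^*(p),\qquad F_<(s)=n_0C(s)+\tilde n^*(s),\tag{3}$$

with $C=1+\tilde f$. The integrable function $f\ge0$ is the low-momentum tail which accompanies the condensate [4].

*Data analysis:* Sears et al. [5] used the integrated difference of the distributions at two temperatures. Later determinations [1,6] fit parametrized shapes, and need a computed or fitted $\tilde R$. A common choice is

$$n^*(p)=A\,n_>(p),\qquad A=1-n_0C(0),\tag{4}$$

which we call the standard form. An estimate from the static structure factor [7] relies on an empirical cutoff.

Rinat and Taragin [8] observed that a $T$-independent $\tilde R\tilde E$ cancels in the ratio $\eta=\tilde\phi_>/\tilde\phi_<$. From $n_0=F_>/\eta-G$ they obtained $n_0(1.6\,{\rm K})=0.0625\pm0.0017$. However, both $F_>$ and $G=F_<-n_0$ were taken from a simulation, so their formula reads

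$$n_0=n_0^{\rm comp}+\left[F_>^{\rm comp}(s)/\eta(s)-F_<^{\rm comp}(s)\right].$$

A change in $n_0^{\rm comp}$ shifts the outcome by the same amount, and their test of $s$-independence cannot detect it.

Some assumption is unavoidable. Replacing the condensate by a narrow Gaussian multiplies its contribution to $F$ by $e^{-\lambda s^2}$, with $\lambda$ as small as one likes. Data on a window therefore never give a positive lower limit by themselves, in agreement with Refs. [1,9].

We keep the ratio $\eta$ of Ref. [8], discard $G$, and weaken (4) to an inequality. The extraction problem can then be solved exactly. We know of no earlier extraction from the response with a proven error or a proof of optimality.

## II. Consistency relations and the exact range of the condensate fraction

*Assumption:* For a given $f$ and a given number $b\ge1$ we assume

$$0\le n^*(p)\le b\,n_>(p).\tag{5}$$

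Both functions are otherwise free. The standard form satisfies (5) for every $b\ge1$. With $b=1$ any narrowing on cooling is ascribed to the condensate, as it is in (4). With $b>1$ no condensate is presupposed. We do not prove (5) for helium, but we show below how to test it and what a violation costs.

*Input:* On $[0,L]$ we take the data to mean

$$|F_>-\eta F_<|\le\delta,\qquad F^-\le F_<\le F^+ .\tag{6}$$

The functions $\eta$, $\delta\ge0$ and $F^-\le F^+$ are real and continuous, with $\eta(0)=F^\pm(0)=1$ and $\delta(0)=0$. The tolerance $\delta$ covers noise and any $T$-dependence of $\tilde R$. There are three natural choices of $F^\pm$.

(A) If $\tilde R$ is known, $F^\pm$ are the deconvoluted data plus or minus their errors.

(B) If $\tilde R$ is unknown, take $F^+=1$. By (2), $F^-$ may be taken as $|\tilde\phi_</\tilde E|$ less its error.

(C) If only $\eta$ and the kinetic energy $\bar p^2/2M$ below $T_c$ are known, take $F^+=1$ and $F^-=j_0(\min\{\bar ps,z_1\})$.

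Here $z_1\approx4.4934$ locates the absolute minimum of $j_0$, whose value is $-\gamma$ with $\gamma\approx0.2172$. To justify (C), note that $j_0(\sqrt x)$ has second derivative $j_2(\sqrt x)/4x$, which is positive for $x\le z_1^2$. Continued as a constant beyond $z_1^2$, it is a convex minorant of $j_0(\sqrt x)$, and Jensen's inequality applies.

For a finite real measure $\kappa$ on $[0,L]$ put

$$\hat\kappa(p)=\int j_0(ps)\,d\kappa(s).$$

We call $\kappa$ a *filter* if $\hat\kappa(p)\ge0$ for all $p$. For two filters define $\sigma=\kappa_1-(1-b\eta)\kappa_2$, with positive and negative parts $\sigma_\pm$, and

$$P=\int C\,d(\kappa_1-\kappa_2),\qquad Q=\int F^+d\sigma_+-\int F^-d\sigma_-+b\int\delta\,d|\kappa_2| .\tag{7}$$

Let $I$ be the set of $m\ge0$ which satisfy the consistency relations

$$mP\le Q\quad\text{for all pairs of filters.}\tag{8}$$

It is a closed interval. If it is not empty, its ends are

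$$n_+=\inf_{P=1}Q,\qquad n_-=\max\Big\{0,\ \sup_{P=-1}(-Q)\Big\}.$$

**Result 1.** *(a) If (5) and (6) hold, then $n_0\in I$.*

*(b) For every $m\in I$ and $\epsilon>0$ there are normalized distributions $n_<$ and $n_>$ with condensate fractions $m$ and $0$. They obey (5), and they obey (6) with the margins widened by $\epsilon s^2$.*

Thus no method based on (5) and (6) can exclude a point of $I$, unless it fails under an arbitrarily small widening of the error bars. An empty $I$ refutes (5) or the stated errors.

The proof uses the duality familiar from moment problems [10], which has recently been applied to lattice spectral functions [11].

*Proof of (a):* Let $\alpha$ and $\beta$ be the positive measures in $p=|\mathbf p|$ defined by $n^*$ and $bn_>-n^*$. Write $\tilde\alpha(s)=\int j_0(ps)\,d\alpha(p)$, and likewise $\tilde\beta$. Then $F_<=n_0C+\tilde\alpha$ and $bF_>=\tilde\alpha+\tilde\beta$. Hence

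$$0\le\int\hat\kappa_1d\alpha+\int\hat\kappa_2d\beta=\int F_<\,d\sigma+b\int(F_>-\eta F_<)\,d\kappa_2-n_0P\le Q-n_0P.\tag{9}$$

*Proof of (b):* Fix $m\in I$. As $\alpha,\beta$ range over finite positive measures, the pairs of continuous functions

$$X=mC+\tilde\alpha,\qquad Y=\tilde\alpha+\tilde\beta-b\eta X$$

form a convex set. We claim that for every $\zeta>0$ it meets the open convex set

$$F^--\zeta<X<F^++\zeta,\qquad |Y|<b\delta+\zeta .\tag{10}$$

Suppose it does not. By the Hahn–Banach theorem there are real measures $\sigma,\kappa_2$, not both zero, such that $\int Xd\sigma+\int Yd\kappa_2$ is, on the first set, at least its supremum on (10). With $\kappa_1=\sigma+(1-b\eta)\kappa_2$ this says

$$mP+\int\hat\kappa_1d\alpha+\int\hat\kappa_2d\beta\ \ge\ Q+\zeta\left(\|\sigma\|+\|\kappa_2\|\right)$$

for all $\alpha,\beta$. Large point masses for $\alpha$ and $\beta$ show that $\kappa_1$ and $\kappa_2$ are filters. The choice $\alpha=\beta=0$ then gives $mP>Q$, contrary to (8). This proves the claim.

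Now let $\zeta\to0$. The masses of the corresponding $\alpha,\beta$ are bounded, by (10) at $s=0$. Since $j_0(x)\le1/2$ for $x\ge2$, any positive measure $\nu$ has mass at most $2[\tilde\nu(0)-\tilde\nu(s)]$ beyond $p=2/s$. By (10) and the conditions on the input at $s=0$, this quantity tends to zero with $s$ and $\zeta$, both for $\alpha$ and for $\alpha+\beta$.

No mass therefore escapes to infinity, and a subsequence converges weakly. In the limit, $F_<=X$ and $F_>=(\tilde\alpha+\tilde\beta)/b$ are normalized and satisfy (6).

Finally, convolve $\alpha$ and $\beta$, regarded as isotropic measures in three dimensions, with a narrow Gaussian. They acquire smooth densities, so that (5) holds and the only condensate is $m$. Their transforms are multiplied by $e^{-\lambda s^2}$, which changes $F_<$ and $F_>$ by at most $\lambda s^2$. It suffices to take $\lambda=\epsilon/(1+\max|\eta|)$. ∎

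*A lower limit without FSI:* Every pair of filters gives a valid limit, so optimization is optional. Take $\kappa_1=0$, and let $\kappa_2$ have mass 1 at a point $s$ and mass $\gamma$ at the origin. Then $\hat\kappa_2=j_0(ps)+\gamma\ge0$. Wherever $b\eta(s)\le1$, Eq. (8) becomes

$$n_0\ \ge\ \frac{[1-b\eta(s)]\,F^-(s)-b\,\delta(s)-\gamma(b-1)}{C(s)+\gamma C(0)}.\tag{11}$$

The denominator is at least $1+\gamma$, because $\tilde f(s)\ge-\gamma\tilde f(0)$. In case (B), with $b=1$ and error-free data,

$$n_0\ \ge\ \frac{|\tilde\phi_<(q,s)|-|\tilde\phi_>(q,s)|}{|\tilde E(q,s)|\,[C(s)+\gamma C(0)]}.\tag{12}$$

This contains no computed density matrix, no FSI function and no fitted parameter. The constant $\gamma$ cannot be lowered, since equality holds for $\tilde R=1$ and $\beta$ concentrated at $p=z_1/s$.

Only the upper inequality in (5) was used here, so $f$ may be any majorant of the true tail. Suppose that $n^*$ exceeds $bn_>$ by a total weight $\epsilon_0$. The left side of (9) is then at least $-\epsilon_0(1+\gamma)$, and (11) is lowered by at most $\epsilon_0$.

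*Orders of magnitude:* Consider the model $f=0$, $b=1$, $n_0=0.07$, with the standard form and $F_>=\exp(-0.44s^2)$, $s$ in Å. It has a normal-state kinetic energy of 16 K. For error-free input one finds:

- Case (C): Eq. (11) at $s=1.4$ Å gives $n_0\ge0.026$.
- Case (B): Eq. (12) at $s=2.5$ Å, the end of the window of Ref. [8], gives $n_0\ge0.053\,|\tilde R|$.
- Case (A): the filter $d\kappa=2s\,ds/L^2$ has $\hat\kappa=j_0^2(pL/2)$. For $L=4.5$ Å it gives $\int F_>d\kappa=0.112$, and hence $0.062\le n_0\le0.175$.

These are model values and not an analysis of data. They indicate that most of a fitted $n_0$ can survive as a lower limit.

## III. Attainable accuracy and an upper limit from diffraction

*Known tail:* Take case (A) with exact data, so that $\delta=0$ and $F^\pm=F_<$. The relations (8) then separate, and

$$n_+=\inf_\kappa\frac{\int F_<\,d\kappa}{\int C\,d\kappa},\qquad n_-=\max\Big\{0,\ \sup_\kappa\frac{\int(F_<-bF_>)\,d\kappa}{\int C\,d\kappa}\Big\}.\tag{13}$$

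Here $\kappa$ runs over filters with $\int C\,d\kappa>0$. The remaining filters are limits of these, obtained by adding a small mass at $s=0$. For $f=0$, $n_+$ is the classical bound on a point mass by the Christoffel function [10]. Define

$$\Lambda_L=\inf_\kappa\frac{\int F_>\,d\kappa}{\int C\,d\kappa}.$$

We call a function $u(p)$ *slowly decaying* if it is bounded, continuous at $p=0$, and satisfies $u(p)\ge c\exp(-p^\theta)$ for some $c>0$ and $0<\theta<1$. Power-law tails qualify.

**Result 2.** *The width of $I$ satisfies*

$$n_+-n_-\le b\Lambda_L\le\frac{6b\,\sup n_>}{\pi L^3}.\tag{14}$$

*For the standard form the first inequality is an equality whenever $n_->0$. If $n_>$ is slowly decaying and $f/n_>$ is bounded outside each neighborhood of $p=0$, then*

$$\lim_{L\to\infty}L^3\Lambda_L=\frac{6\,n_>(0)}{\pi}.\tag{15}$$

The midpoint of $I$ therefore converges to $n_0$ for every $b$. Its worst-case error is asymptotically $3b\,n_>(0)/\pi L^3$, and by Result 1(b) this is optimal.

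*Proof:* Using the same filter in both parts of (13) gives $n_+-n_-\le b\Lambda_L$. For the standard form, $F_<=n_0C+AF_>$. Hence $n_+=n_0+A\Lambda_L$ and $n_-=\max\{0,\,n_0-(b-A)\Lambda_L\}$.

Next let $\kappa$ be the distribution of the distance between two uniform random points in a ball of diameter $L$. Then

$$\hat\kappa=\left[\frac{3j_1(pL/2)}{pL/2}\right]^2,\qquad \int C\,d\kappa\ge1,\qquad \int\hat\kappa\,\frac{d^3p}{(2\pi)^3}=\frac6{\pi L^3}.$$

Since $\int F_>d\kappa=\int\hat\kappa\,n_>\,d^3p/(2\pi)^3$, Eq. (14) follows. As $L\to\infty$ the weight $\hat\kappa$ concentrates at $p=0$, so $\limsup L^3\Lambda_L\le6n_>(0)/\pi$.

For the converse we localize in momentum, as is done for orthogonal polynomials [12]. We need two known facts.

1. For each $\theta'<1$ there is a radial function $w$ with $0\le w\le w(0)=1$ and $w(p)\le K\exp(-p^{\theta'})$, whose Fourier transform is supported in the unit ball [13].
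2. If $\Phi\ge0$ is integrable on $\mathbb R^3$ and its transform is supported in a ball of radius $D$ about the origin, then $\Phi(0)\le(\pi D^3/6)\int\Phi\,d^3p/(2\pi)^3$ [14]. By translation the same bound holds for $\Phi(\mathbf k)$ at any $\mathbf k$.

Let $u$ be slowly decaying, and take $\theta'>\theta$ and $0<\epsilon<1$. Choose $p_0$ so that $u\ge(1-\epsilon)u(0)$ for $p\le2p_0$. For large enough $r$,

$$(1-\epsilon)\,u(0)\,w(r|\mathbf p-\mathbf k|)\le u(p)\qquad\text{for all }\mathbf p\text{ and all }k\le p_0 .\tag{16}$$

For $p\le2p_0$ this follows from $w\le1$. For $p>2p_0$ it follows from $|\mathbf p-\mathbf k|\ge p/2$ and the decay of $w$.

Take $u=n_>$, with $p_0$ also so small that $f$ has weight at most $\epsilon$ in $p\le p_0$. For any filter, apply fact 2 to $\Phi=\hat\kappa(p)\,w(r|\mathbf p-\mathbf k|)$, for which $D=L+r$. This gives

$$\hat\kappa(k)\le\frac{\pi(L+r)^3}{6(1-\epsilon)\,n_>(0)}\int F_>\,d\kappa,\qquad k\le p_0 .$$

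With $M_0=\sup_{p>p_0}f/n_>$ we also have

$$\int C\,d\kappa\le(1+\epsilon)\sup_{k\le p_0}\hat\kappa(k)+M_0\int F_>\,d\kappa .$$

Therefore

$$\frac1{\Lambda_L}\le\frac{(1+\epsilon)\,\pi(L+r)^3}{6(1-\epsilon)\,n_>(0)}+M_0 .$$

Letting $L\to\infty$ and then $\epsilon\to0$ proves (15). ∎

*Uncertain tail:* At $T>0$ the tail behaves as $f\simeq MT/\rho_sp^2$ for small $p$, with $\rho_s$ the superfluid number density [4]. Its cutoff is a matter of modeling. An uncertainty of this type also has a sharp price.

Let $W=a\,\omega(p)/p^2$, where $\omega$ is slowly decaying, integrable over $0<p<\infty$, and obeys $\omega\le\omega(0)=1$.

**Result 3.** *Suppose that two distributions have the same $F$ on $[0,L]$, and that their non-condensed parts differ by at most $W$. The largest possible difference $\Delta_L$ of their condensate fractions satisfies*

$$\Delta_L\le\frac{a}{4\pi\mathcal CL},\qquad\lim_{L\to\infty}L\Delta_L=\frac a{4\pi\mathcal C},\tag{17}$$

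*where $\mathcal C=0.5409288\ldots$ is the Hörmander–Bernhardsson constant. We take $a$ small enough that $W$ has total weight at most 1.*

The constant $\mathcal C$ is the supremum of $|\varphi(0)|/\int_{-\infty}^\infty|\varphi|\,dp$ over integrable entire functions of exponential type at most $\pi$ [15]. For type $L$ the supremum is $\mathcal CL/\pi$, and even functions suffice.

*Proof:* We first show that

$$\Delta_L=\inf_{\hat\kappa(0)=1}\int W|\hat\kappa|\,\frac{d^3p}{(2\pi)^3}=\frac a{2\pi^2}\inf_{\hat\kappa(0)=1}\int_0^\infty\omega\,|\hat\kappa|\,dp,\tag{18}$$

where $\kappa$ is any finite real measure on $[0,L]$. Call the infimum $\Delta$.

If the condensate fractions differ by $m$, then $m=\tilde h(s)$ on the window, for some $h$ with $|h|\le W$. Integration against $\kappa$ gives $|m|\le\Delta$.

Conversely, the functional $\hat\kappa\mapsto\Delta\hat\kappa(0)$ has norm at most 1 in the space $L^1$ with weight $W/(2\pi)^3$. Its Hahn–Banach extension is a radial $h$ with $|h|\le W$, and taking point masses for $\kappa$ shows that $\tilde h=\Delta$ on $[0,L]$. The positive part $h_+$ then has the same transform on the window as $h_-$ together with a condensate $\Delta$. Adding a common background normalizes both distributions. This proves (18).

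Now let $\varphi(p)=\int_0^Lk(s)\cos ps\,ds$, with $k$ smooth, even and supported in $(-L,L)$. An integration by parts shows that $\varphi=\hat\kappa$ for $d\kappa=-sk'(s)\,ds$. Such $\varphi$ are dense among the even integrable functions of type at most $L$. Since $\omega\le1$, the last infimum in (18) is at most $\pi/2\mathcal CL$.

In the other direction, use (16) with $u=\omega$ and $\mathbf k=0$. The function $\hat\kappa(p)w(rp)$ is even, integrable and of type at most $L+r$. Hence

$$\int_0^\infty\omega|\hat\kappa|\,dp\ge\frac{(1-\epsilon)\,\pi}{2\mathcal C(L+r)}.$$

The two estimates give (17). ∎

At 1.6 K one has $MT\approx0.132$ Å⁻² and $\rho_s\approx0.018$ Å⁻³. For an uncertainty as large as the tail itself, $a=n_0MT/\rho_s$, the law (17) reads $\Delta_L/n_0\simeq1.1\,\text{Å}/L$.

*An upper limit without FSI:* In cases (B) and (C) the responses need not give a useful upper limit. For instance, if $f=0$ and $\eta$ is the transform of a distribution, then $F_<=1$ and $F_>=\eta$ satisfy (5) and (6).

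The missing limit can be taken from the pair distribution function $g(r)$. Here $n_0$ is the zero-momentum fraction of $N$ bosons in a periodic box of volume $V$, which as usual we identify with (1) in the thermodynamic limit. We put $\rho=(N-1)/V$, and normalize $g$ so that $g/V$ is the probability density of $\mathbf r_1-\mathbf r_2$.

**Result 4.** *For any state, and any function $0\le t(\mathbf x)\le1$ with $\tau=2t-t^2$,*

$$\sqrt{n_0}\le\Big[1-\rho\!\int\!\tau\,d^3x+\frac{\rho^2}2\!\iint\!\tau(\mathbf x)\tau(\mathbf y)\,g(\mathbf x-\mathbf y)\,d^3x\,d^3y\Big]^{1/2}+\rho\!\int\! t\sqrt g\,d^3x .\tag{19}$$

This turns the free-volume estimate of Penrose and Onsager [16] into an inequality with measurable terms. It does not use (2), (5) or the interaction. Other rigorous restrictions on $n_0$ are given in Ref. [17].

*Proof:* Write the wave function as $\psi(\mathbf x,Z)$, with $Z=(\mathbf r_2,\dots,\mathbf r_N)$. For a mixed state, $Z$ also labels the components. With $\|G\|^2=V^{-1}\int|G(Z)|^2dZ$ we have $\sqrt{n_0}=\|\int\psi\,d^3x\|$.

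Put $t_j=t(\mathbf x-\mathbf r_j)$, define $\tau_j$ likewise, and let $U=\prod_{j\ge2}(1-t_j)$. The Bonferroni inequalities give

$$0\le1-U\le\sum_jt_j,\qquad U^2=\prod_j(1-\tau_j)\le1-\sum_j\tau_j+\sum_{j<k}\tau_j\tau_k .$$

Split $\psi=U\psi+(1-U)\psi$. By the Cauchy–Schwarz inequality, $\|\int U\psi\,d^3x\|^2$ is at most the expectation value of $V^{-1}\int U^2d^3x$. By the second inequality above, this is at most the square bracket in (19).

For the other part, let $h=\sqrt{g+\epsilon}$ and $h_j=h(\mathbf x-\mathbf r_j)$. Then

$$\Big|\int(1-U)\psi\,d^3x\Big|^2\le\Big(\sum_j\int t_jh_j\,d^3x\Big)\Big(\sum_j\int\frac{t_j}{h_j}|\psi|^2d^3x\Big).$$

The first factor equals $(N-1)\int th\,d^3x$ for every $Z$. The second, integrated over $Z$, equals $\rho\int(tg/h)\,d^3x$. As $\epsilon\to0$ we obtain $\|\int(1-U)\psi\,d^3x\|\le\rho\int t\sqrt g\,d^3x$. The triangle inequality completes the proof. ∎

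For orientation, suppose that $g=0$ for $r<d=2.2$ Å, and that $g\le1.4\min\{1,\,2(r-d)/d\}$ beyond. Take $t=1$ in a ball of radius $d$ and zero outside, so that the last term of (19) vanishes.

The distance between two random points of the ball, in units of $d$, has the distribution function $v^3-9v^4/16+v^6/32$. The average of $g$ over such pairs is therefore at most $1.4\times0.309$. For $\rho=0.0218$ Å⁻³ the ball holds on average $x=0.972$ atoms, and

$$n_0\le1-x+0.7\times0.309\,x^2\approx0.23 .$$

This $g$ is only a caricature of helium. A measured table should be used in an application.

To conclude, the two-temperature method can be freed from the computed function $G$, which already contained the answer, and from any parametrization of $n^*$. What remains is the interval (8), which is exact for the stated information and shrinks according to the sharp law (15). Equations (12) and (19) enclose $n_0$ from both sides without an FSI function.

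We have not reanalyzed the measured responses and do not offer a new central value. The lower limits are conditional on (5), and some condition of this kind is necessary. For present windows our examples give ranges much wider than the errors quoted for fits. By Result 1, any narrower range than $I$ must rest on information beyond (5) and (6).
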